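\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PR}{\mathbb{P}}
\newcommand{\ESP}{\mathbb{E}}
\newcommand{\al}{\alpha}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sas}{\mathcal{S}\alpha\mathcal{S}}

\newtheorem{Theo}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Rem}{Remark}[section]

\title{Linear Multifractional Stable Motion: optimal estimation of smooth and rough Hurst functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Linear Multifractional Stable Motion (LMSM) is a heavy-tailed process governed by a stability parameter $\al$ and a Hurst function $H(\cdot)$. For $\al\in(1,2)$ and $H(\cdot)$ with values in $(1/\al,1)$, Ayache and Hamonier \cite{AH15} constructed strongly consistent estimators of both parameters, assuming that the H\"older order $\rho\le1$ of $H(\cdot)$ exceeds $H^*=\max H$. Later works added rates of convergence under the same assumption.

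We weaken the assumption to $\rho>H^*-1/\al$ and determine the optimal rate. From observations with mesh $1/n$, $n=2^j$, and without knowing $\al$, $\rho$ or $H^*$, we estimate $H(\cdot)$ in the uniform norm, as well as $\al$, with an almost sure error of at most $n^{-r+o(1)}$, where
$$
r=\frac{\rho\,\big(1-\al(H^*-\rho)_+\big)}{1+\al\rho}.
$$
For $\rho\ge H^*$ this is faster than the usual nonparametric rate $n^{-\rho/(1+2\rho)}$. We prove that $r$ is the minimax exponent for $H(\cdot)$, even at a single point and with $\al$ known, and that no polynomial rate is possible when $\rho\le H^*-1/\al$.
\end{abstract}

\section{Introduction and statement of the main results}

Let $\al\in(1,2)$ and let $\{Z(s):s\in\R\}$ be a standard symmetric $\al$-stable ($\sas$) L\'evy process with c\`adl\`ag paths. For $t\in\R$ and $v\in(1/\al,1)$, set
\begin{equation}\label{eq:X}
X(t,v)=\int_\R f_{t,v}(s)\,Z(ds),\qquad f_{t,v}(s)=(t-s)_+^{v-1/\al}-(-s)_+^{v-1/\al}.
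\end{equation}
We use the continuous version of this field. For fixed $v$, the process $X(\cdot,v)$ is the Linear Fractional Stable Motion of Hurst parameter $v$ (see \cite{ST}). Linear Multifractional Stable Motion (LMSM), due to Stoev and Taqqu \cite{StT}, is the process
$$
Y(t)=X(t,H(t)).
$$
We observe it on a compact interval $I$ with non-empty interior. The deterministic function $H(\cdot)$ maps $I$ into a compact interval $[\underline H,\overline H]\subset(1/\al,1)$, and satisfies, for some $\rho\in(0,1]$ and $c_H>0$,
\begin{equation}\label{eq:holder}
|H(t)-H(t')|\le c_H|t-t'|^\rho\qquad(t,t'\in I).
\end{equation}
We write $\ga(t)=H(t)-1/\al$; when $H(\cdot)$ is smooth enough, this is the local H\"older exponent of $Y$ at $t$ \cite{AH14}. The minima of $H(\cdot)$ and $\ga(\cdot)$ on $I$ are denoted by $H_*,\ga_*$, and their maxima by $H^*,\ga^*$.

Let us recall what is known about the estimation of these parameters. Ayache and Hamonier \cite{AH15} obtained strongly consistent wavelet estimators of the minimum of $H(\cdot)$ on an interval, of its value at a point, and of $\al$, under the condition
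\begin{equation}\label{eq:old}
\rho>H^*.
\end{equation}
In \cite{AH17}, under the same condition, they estimated the whole function from observations with mesh $1/n$. Their almost sure bound on the uniform error contains a term $n^{-\beta(\rho-H^*)}$ with $\beta\le1/4$, so its exponent is smaller than $1/8$, and it degenerates as $\rho$ approaches $H^*$. Dang \cite{Dang} used negative power variations to get pointwise rates in probability, for a two-sided kernel and all $\al\in(0,2]$. For smooth $H(\cdot)$, the exponent at $t$ given in the preprint version of that work is at most $\al(1-H(t))/(4+2\al)$, which is again below $1/8$ in our range of parameters. Mies and Sikkens \cite{MS} recently pointed out that these three studies all leave out the rough case $\rho<H^*$. In the Gaussian setting, Shen and Hsing \cite{SH} found optimal rates for smooth Hurst functions. Mies and Wilkens \cite{MW} reached the rate $n^{-\rho/(1+2\rho)}$ for rough ones, but in another Gaussian model, whose kernel involves $H(s)$ instead of $H(t)$; they asked whether the difficulties met with the classical Gaussian model are intrinsic. We answer the corresponding question for LMSM, for which we know of no earlier minimax lower bound.

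The estimators of $H(\cdot)$ just mentioned average over typical increments. Ours uses the response of the path to a large jump of $Z$. A jump at time $s$ creates a singularity of the form $(t-s)_+^{\ga(s)}$; this description of the paths is used in \cite{MS}, for instance, and the \emph{size} of the largest wavelet coefficient serves in \cite{AH15} to estimate $\ga_*$. We recover $\ga(s)$ from the \emph{shape} of the singularity. That heavy tails can speed up the estimation of a filter is known for stable autoregressions, where the rate is $n^{-1/\al}$ \cite{ACD}.

The construction of the estimators requires some notation. Ties are broken by any fixed measurable rule.

\begin{itemize}
\item For $j\ge1$ we put $n=2^j$ and $t_k=k/n$. The data are the values $Y(t_k)$, $t_k\in I$. For $p\ge2$ and $t_k,t_{k+p}\in I$, let
$$
d^{(p)}_k=\sum_{l=0}^pa_lY(t_{k+l}),\qquad a_l=(-1)^{p-l}\binom pl,\qquad d_k=d_k^{(2)}.
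$$

\item \emph{Estimators of $\ga(\cdot)$.} For $x>0$ and $g\in[0,1/2]$, let
$$
\psi(x,g)=\int_0^\infty e^{-x\la}(1-e^{-\la})^2\la^{-g-1}d\la,\qquad
\Phi(x,g)=\Big(\frac{\psi(x+1,g)}{\psi(x,g)},\frac{\psi(x+2,g)}{\psi(x,g)}\Big).
$$
Given an integer $\ell\ge1$, cut the grid, starting from the left, into consecutive blocks $B=[t_{k_0},t_{k_0+\ell}]\subseteq I$. In such a block, let $\wh k$ maximize $|d_k|$ over $k_0+\ell/2\le k\le k_0+\ell-7$, and let $\wh\ga(B)$ be the second coordinate of a minimizer of
$$
(x,g)\longmapsto\Big|\Phi(x,g)-\Big(\frac{d_{\wh k+4}}{d_{\wh k+3}},\frac{d_{\wh k+5}}{d_{\wh k+3}}\Big)\Big|\quad\text{on }[1,5]\times[0,1/2].
$$
Then $\wh\ga_\ell(t)$ is a median of $\wh\ga(B)$ over the $j$ blocks nearest to $t$. We set $\wh\ga(B)=0$ if $d_{\wh k+3}=0$, and $\wh\ga_\ell=0$ if $\ell<16$ or if there are fewer than $j$ blocks.

\item \emph{Estimators of $\al$.} Fix a $C^\infty$ function $\chi:\R\to[0,1]$, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Let
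$$
N_p(T)=\sum_k\chi\big(d_k^{(p)}/T\big),\qquad
P_a(x)=\prod_{i=1}^p\prod_{l=0}^{p-1}\big(x-2^{-ia-l}\big)=\sum_{q=0}^{p^2}\pi_q(a)x^q.
$$
For $T\in2^\Z$, let $\wh\al_{T,p}$ minimize $\big|\sum_q\pi_q(a)N_p(2^qT)\big|$ over $a\in[1,2]$. Counting large increments is the method of A\"it-Sahalia and Jacod \cite{AJ} for semimartingales, and cancelling the bias by combining several counts is an idea of Bull \cite{Bull}.

\item \emph{Choice of $\ell$, $T$ and $p$.} Write $[x]_2$ for the largest element of $2^\Z$ not exceeding $x$. Let $\wt\ga_*$ and $\wt\ga^*$ be the minimum and maximum of $\wh\ga_\ell$ for $\ell=\lceil n2^{-\sqrt j}\rceil$, and let $\wt\al=\wh\al_{T,2}$ for $T=[n^{-\wt\ga_*}2^{-\sqrt j}]_2$. Put $p=\lceil7/(\wt\al-1+1/j)\rceil$ and, for $1\le i\le j$,
\begin{gather*}
\rho_i=i/j,\qquad \ka_i=\big(\min\{1/\wt\al,\ \rho_i-\wt\ga^*\}\big)_+,\qquad r_i=\frac{\ka_i\rho_i}{\rho_i+1/\wt\al},\\
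\ell_i=\lceil n^{1-r_i/\rho_i}\rceil,\qquad T_i=\big[n^{-\wt\ga_*-(1-1/p)\ka_i}\big]_2,\qquad
\vartheta_i=\big(\wh\ga_{\ell_i}+1/\wh\al_{T_i,p}\,,\ \wh\al_{T_i,p}\big).
\end{gather*}
Pairs are normed by $\|(u,a)\|=\sup_I|u|+|a|$. Following Lepski's method \cite{Lep}, we take the largest $i$ such that
\begin{equation}\label{eq:lepski}
\|\vartheta_i-\vartheta_{i'}\|\le2^{\sqrt j}n^{-r_{i'}}\quad\text{for all }i'\le i,
\end{equation}
and we define $(\wh H_j,\wh\al_j)=\vartheta_i$. These estimators depend only on $I$, $j$ and the data.

\item Finally, the rate is described by
\begin{equation}\label{eq:r}
\ka=\min\{1/\al,\ \rho-\ga^*\},\qquad
r=\frac{\ka\rho}{\rho+1/\al}=\frac{\rho\big(1-\al(H^*-\rho)_+\big)}{1+\al\rho}.
\end{equation}
\end{itemize}

We can now state our two main results.

\begin{Theo}\label{th:upper}
Assume \eqref{eq:holder} with
\begin{equation}\label{eq:new}
\rho>H^*-1/\al.
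\end{equation}
Then, almost surely, for all large $j$,
\begin{equation}\label{eq:main}
\sup_{t\in I}\big|\wh H_j(t)-H(t)\big|+|\wh\al_j-\al|\le2^{-jr+2\sqrt j}.
\end{equation}
Moreover, for fixed $\al,\rho,c_H,\underline H,\overline H$ with $\rho>\overline H-1/\al$, the probability of \eqref{eq:main} tends to $1$ uniformly in $H(\cdot)$.
\end{Theo}

\begin{Rem}
\begin{enumerate}
\item For any compact intervals $I_j\subseteq I$, the difference $\min_{I_j}\wh H_j-\min_{I_j}H$ obeys the bound in \eqref{eq:main}. Thus all the quantities estimated in Theorems 1.1 and 1.2 of \cite{AH15} are estimated here at a polynomial rate, under \eqref{eq:new} instead of \eqref{eq:old}, and with no restriction on the lengths of the $I_j$.
\item Since $H^*-1/\al<1/2$, Condition \eqref{eq:new} always holds when $\rho\ge1/2$. Condition \eqref{eq:old} never holds when $\rho\le1/2$.
\item Under \eqref{eq:old} one has $r=\rho/(1+\al\rho)>1/4$. This is more than twice the exponents of \cite{AH17,Dang} recalled above, and it exceeds $\rho/(1+2\rho)$.
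\end{enumerate}
\end{Rem}

\begin{Theo}\label{th:lower}
Let $I=[0,1]$, $t^\circ\in(0,1)$, $\al\in(1,2)$, $h\in(1/\al,1)$, $\rho\in(0,1]$ and $0<c_H<h-1/\al$. Let $\mathcal F$ be the set of functions satisfying \eqref{eq:holder} and $H^*=h$, and let $r_+=\max\{r,0\}$, with $r$ as in \eqref{eq:r}. Then, for every $\epsilon>0$,
$$
\liminf_{j\to\infty}\ \inf_{\wh h}\ \sup_{H\in\mathcal F}\ \PR\Big(|\wh h-H(t^\circ)|\ge2^{-j(r_++\epsilon)}\Big)\ge\frac12,
$$
where $\wh h$ ranges over all measurable functions of $(Y(k2^{-j}))_{0\le k\le2^j}$.
\end{Theo}

\begin{Rem}
The two theorems show that $r_+$ is the minimax exponent for $H(\cdot)$, pointwise as well as uniformly, for every $\rho\in(0,1]$. In particular, \eqref{eq:new} is necessary and sufficient for a polynomial minimax rate. We do not determine the subpolynomial factors, and so we do not decide whether some slower form of consistency survives when \eqref{eq:new} fails. No optimality is claimed for $\wh\al_j$.
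\end{Rem}

Theorem~\ref{th:upper} is proved in Section~\ref{sec:upper} and Theorem~\ref{th:lower} in Section~\ref{sec:lower}. We use the following standard facts (see \cite{ST}).
\begin{itemize}
\item For $f\in L^\al(\R)$, the variable $Z(f)=\int f\,dZ$ is $\sas$ with scale parameter $\|Z(f)\|_\al=\|f\|_{L^\al}$, and $\PR(|Z(f)|>x)\le C\|Z(f)\|_\al^\al\,x^{-\al}$ for all $x>0$.
\item The times and sizes of the jumps of $Z$ form a Poisson process with intensity $c_\al|y|^{-1-\al}ds\,dy$, and $Z$ has no Gaussian part.
\end{itemize}

\section{Proof of Theorem~\ref{th:upper}}\label{sec:upper}

We bound the errors of $\wh\ga_\ell$ and $\wh\al_{T,p}$ for all $\ell$ and $T$ at once, and then examine the selection rule. Decreasing $\overline H$ if necessary, we assume $\rho>\overline H-1/\al$. In this section, the positive constants $c,C$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\al,\rho,c_H,\underline H,\overline H,I,\chi$, and on $p$ when it is present. We say that a property holds \emph{eventually} if the probability that it fails at level $j$ is bounded by a summable sequence depending only on the same quantities. By the Borel--Cantelli Lemma, it suffices to show that \eqref{eq:main} holds eventually.

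\begin{Prop}\label{prop:gamma}
Eventually, for all $\ell\ge1$, with $b=\ell/n$,
$$
\sup_I|\wh\ga_\ell-\ga|\le Cj\Delta_\ell,\qquad\text{where}\quad
\Delta_\ell=jb^\rho+b^{-1/\al}\big(n^{-\ka}+\ell^{\ga^*-2}\big).
$$
\end{Prop}

\begin{Prop}\label{prop:alpha}
Fix $p\ge2$. Eventually, for all $T\in2^\Z$, with $w=n^{-\ga_*}/T$,
$$
|\wh\al_{T,p}-\al|\le j^C\Big(w^{-\al(p-1)/(2p)}+(wn^{-\ka})^p\Big).
$$
\end{Prop}

Both proofs use the regularity of the field in $v$. Results of this kind can be found in \cite{AH14}; we derive what we need from an integration by parts, as in \cite{Tak}.

\begin{Lem}\label{lem:field}
Let $\mathcal I\subset\R$ and $\mathcal H\subset(1/\al,1)$ be compact intervals. Fix $\beta$ with $1/\al<\beta<1+1/\al-\max\mathcal H$, and let $\Lambda=1+\sup_s|Z(s)|(1+|s|)^{-\beta}$.
\begin{itemize}
\item[(i)] One has $\ESP\Lambda<\infty$. For all $t\in\mathcal I$, the function $X(t,\cdot)$ extends holomorphically to a fixed complex neighborhood of $\mathcal H$, on which it is bounded by $C\Lambda$.
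\item[(ii)] For $m\ge0$, $v\in\mathcal H$ and distinct $t,t'\in\mathcal I$,
$$
\|\partial_v^mX(t,v)-\partial_v^mX(t',v)\|_\al\le C_m|t-t'|^v\big(1+\big|\log|t-t'|\big|\big)^m.
$$
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:field}]
Doob's inequality and scaling give $\ESP\sup_{|s|\le2^m}|Z(s)|=C2^{m/\al}$, whence $\ESP\Lambda<\infty$. Integrating \eqref{eq:X} by parts, we get
$$
X(t,v)=(v-1/\al)\int_\R\big\{(t-s)_+^{v-1/\al-1}-(-s)_+^{v-1/\al-1}\big\}Z(s)\,ds.
$$
The integrand is $O(\Lambda|s|^{\mathrm{Re}\,v-1/\al-2+\beta})$ at $-\infty$. So the integral is holomorphic in the strip $1/\al<\mathrm{Re}\,v<1+1/\al-\beta$, and is $O(\Lambda)$ on compact subsets of the strip, uniformly in $t\in\mathcal I$. This proves (i). The map $v\mapsto f_{t,v}\in L^\al(\R)$ is smooth, so $\partial_v^mX(t,v)=Z(\partial_v^mf_{t,v})$. Part (ii) follows on differentiating the identity
$f_{t,v}(s)-f_{t',v}(s)=(t-t')^{v-1/\al}f_{1,v}\big((s-t')/(t-t')\big)$, valid for $t>t'$.
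\end{proof}

In this section $\mathcal H=[\underline H,\overline H]$ and $\mathcal I=[\min I-1,\max I]$. Since $\ESP\Lambda<\infty$, we have $\Lambda\le j$ eventually. By Cauchy's estimates,
\begin{equation}\label{eq:lip}
|X(t,v)-X(t,v')|\le C\Lambda|v-v'|\qquad(t\in\mathcal I,\ v,v'\in\mathcal H).
\end{equation}

We begin with Proposition~\ref{prop:gamma}. The response of the second differences to a jump is described by
$$
\varphi_g(x)=(x+2)_+^g-2(x+1)_+^g+x_+^g,\qquad g\in\mathcal G=[\underline H-1/\al,\overline H-1/\al]\subset(0,1/2).
$$
This function vanishes for $x\le-2$. It satisfies $|\varphi_g(x)|\le C(1+|x|)^{g-2}$ and $|\partial_g\varphi_g(x)|\le C$ on $\R$, and $|\varphi_g'(x)|\le Cx^{g-3}$ for $x\ge1$. The formula $x^g=\frac g{\Gamma(1-g)}\int_0^\infty(1-e^{-x\la})\la^{-g-1}d\la$ gives
\begin{equation}\label{eq:phipsi}
\varphi_g(x)=-\frac g{\Gamma(1-g)}\,\psi(x,g)\qquad(x>0).
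\end{equation}
In particular, $|\varphi_g|$ is positive and strictly decreasing on $(0,\infty)$. The next lemma shows that three consecutive values of the response determine $g$, although the size of the jump and its position between the grid points are unknown.

\begin{Lem}\label{lem:shape}
For $(x,g)$ and $(x',g')$ in $[1,5]\times[0,1/2]$, one has $|g-g'|\le C|\Phi(x,g)-\Phi(x',g')|$.
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:shape}]
Put $m(d\la)=(1-e^{-\la})^2\la^{-1}d\la$ and consider the map
\begin{equation}\label{eq:three}
(y,x,g)\longmapsto\big(e^y\psi(x+i,g)\big)_{i=0,1,2}=\Big(\int_0^\infty e^{-i\la}\,e^{y-x\la-g\log\la}\,m(d\la)\Big)_{i=0,1,2}.
\end{equation}
The difference of its values at two distinct points has the form $(\int e^{-i\la}u(\la)m(d\la))_{i=0,1,2}$, where $u$ has the sign of a nontrivial linear combination of $1$, $\la$ and $\log\la$. The same holds for its derivative in a nonzero direction. By Rolle's Theorem, $u$ has at most two zeros. Hence there is a polynomial $Q$ of degree at most $2$ such that $Q(e^{-\la})u(\la)>0$ almost everywhere, and the three integrals cannot all vanish. So \eqref{eq:three} is an injective immersion, and therefore so is $\Phi$. On a compact rectangle, a smooth injective immersion has a Lipschitz inverse.
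\end{proof}

Fix a block $B=[t_{k_0},t_{k_0+\ell}]$, of length $b$. For $0\le k\le\ell$, put $\ga_k=\ga(t_{k_0+k})$ and
$$
A_k=b^{-1/\al}\int_B\varphi_{\ga_k}(k_0+k-ns)\,Z(ds).
$$
Given $\tau\in(0,1)$, consider the jumps of $Z$ in $B$ of modulus larger than $\tau b^{1/\al}$. Denote their sizes by $b^{1/\al}J_i$ and their times by $(k_0+x_i)/n$. Then
\begin{equation}\label{eq:A}
A_k=\sum_iJ_i\,\varphi_{\ga_k}(k-x_i)+A_k',
\end{equation}
where the $A'_k$ are independent of the $(x_i,J_i)$. Let $\omega=\min_{g\in\mathcal G}|\varphi_g(1)|>0$.

\begin{Lem}\label{lem:good}
There are constants $0<\tau<\theta<1$ and $K_1,K_2,K_3\ge10$ such that $K_1|\varphi_g(x)|\le\theta\omega/4$ for $g\in\mathcal G$ and $|x|>K_2-5$, and such that, for every $j$, $\ell$ and $B$, the following hold simultaneously with probability at least $1-2^{-8}$:
\begin{itemize}
\item[(a)] $x_i\in[0.6\ell,0.9\ell]$ and $|J_i|\ge\theta$ for some $i$;
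\item[(b)] $|A_k'|\le\theta\omega/4$ for $0\le k\le\ell$;
\item[(c)] $\sum_i|J_i|\le K_1$, and the points $\ell/2,\ell,x_1,x_2,\dots$ are at mutual distances at least $\ell/K_1$;
\item[(d)] $|A'_k|\le K_3\ell^{-1/\al}$ whenever $0\le k\le\ell$ and $|k-x_i|\le K_2$ for some $i$.
\end{itemize}
\end{Lem}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
We choose the constants in turn, so that each property fails with probability at most $2^{-10}$. The points $(x_i/\ell,J_i)$ form a Poisson process on $[0,1]\times\{|y|>\tau\}$ with intensity $c_\al|y|^{-1-\al}$. So (a) is obtained by taking $\theta$ small. For $m=2,4$, the $m$-th cumulant of the symmetric variable $A'_k$ is at most $C\tau^{m-\al}/\ell$. Hence $\ESP|A'_k|^4\le C\tau^{4-2\al}/\ell$, and (b) fails with probability at most $C\tau^{4-2\al}\theta^{-4}$, which is small for small $\tau$. The probability of (c) does not depend on $\ell$ and tends to $1$ as $K_1\to\infty$. Once $K_1$ is fixed, the decay of $\varphi_g$ provides $K_2$. Finally, independence and symmetry give
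$$
\PR(|A'_k|>K_3\ell^{-1/\al})\le2\,\PR(|A_k|>K_3\ell^{-1/\al})\le CK_3^{-\al}.
$$
Conditioning on the $(x_i,J_i)$, we see that (d) fails with probability at most $CK_2\tau^{-\al}K_3^{-\al}$, which is small for large $K_3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:gamma}]
Call a block \emph{good} if (a)--(d) hold. For fixed $\ell$, these events are independent. Among $j$ given blocks, at least half are bad with probability at most $2^j2^{-4j}=n^{-3}$. There are $O(n^2)$ choices of $\ell$ and of $j$ consecutive blocks. Thus, eventually, $\Lambda\le j$ and every such run of blocks has a strict majority of good ones. The rest of the argument is deterministic.

Write $\Delta=\Delta_\ell$. As $\wh\ga_\ell$ and $\ga$ take values in $[0,1/2]$, we may assume that $j\Delta$ is below a small constant. Then $jb$ is small, so there are at least $j$ blocks; and $\ell^{-1/\al}\le b^{-1/\al}n^{-\ka}\le\Delta$, so $\ell$ is large. On the $j$ blocks nearest to $t$, the function $\ga$ differs from $\ga(t)$ by $O((jb)^\rho)=O(\Delta)$. It is therefore enough to prove that
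\begin{equation}\label{eq:block}
|\wh\ga(B)-\ga_0|\le Cj\Delta\quad\text{for every good block }B.
\end{equation}

Let $\ell/2\le k\le\ell-2$. As in \cite[Lemma 2.1]{AH15}, we freeze the Hurst function. By \eqref{eq:lip} and \eqref{eq:holder},
$$
d_{k_0+k}=n^{-\ga_k}\int_{-\infty}^{t_{k_0+\ell}}\varphi_{\ga_k}(k_0+k-ns)\,Z(ds)+O(\Lambda n^{-\rho}).
$$
An integration by parts bounds the contribution of $s\le t_{k_0}$ by
$$
C\Lambda n^{-2}\Big(b^{\ga_k-2}+\int_{b/2}^\infty y^{\ga_k-3}(1+y)^\beta dy\Big)\le C\Lambda n^{-\ga_k}\ell^{\ga^*-2}.
$$
Put $D_k=b^{-1/\al}n^{\ga_0}d_{k_0+k}$. We have $n^{\ga_0-\ga_k}=1+O(jb^\rho)$ and $n^{\ga_0-\rho}\le n^{-\ka}$, while $|A_k|\le C$ by (b) and (c). Consequently,
\begin{equation}\label{eq:DA}
D_k=A_k+O(j\Delta).
\end{equation}
If $|k-x_i|\le K_2$, then by (c) the other jumps contribute $O(\ell^{\ga^*-2})$ to \eqref{eq:A}. Using (d) and $|\ga_k-\ga_0|\le Cb^\rho$, we obtain
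\begin{equation}\label{eq:DJ}
D_k=J_i\,\varphi_{\ga_0}(k-x_i)+O(j\Delta)\qquad\text{when }|k-x_i|\le K_2.
\end{equation}

We now locate $k^*=\wh k-k_0$. Apply \eqref{eq:DJ} to the jump in (a), with $k-x_i\in(0,1]$. This gives $|D_{k^*}|\ge\theta\omega-O(j\Delta)$. On the other hand, $|A_k|\le\theta\omega/2$ when $k$ is farther than $K_2-5$ from all the $x_i$. By \eqref{eq:DA}, there is thus an $i$ with $|k^*-x_i|\le K_2-5$. By (c), and since $\ell$ is large, all the integers within distance $K_2$ of this $x_i$ lie in $[\ell/2,\ell-7]$. One of them satisfies $|\varphi_{\ga_0}(k-x_i)|\ge|\varphi_{\ga_0}(1)|$, whereas
$$
|\varphi_{\ga_0}(x)|\le|\varphi_{\ga_0}(2)|\le|\varphi_{\ga_0}(1)|-c\qquad\text{for }|x|\ge2.
$$
As $|J_i|>\tau$, it follows from \eqref{eq:DJ} that $|k^*-x_i|<2$. Hence $x=k^*+3-x_i$ lies in $(1,5)$, and \eqref{eq:DJ} and \eqref{eq:phipsi} give
$$
\big(D_{k^*+4}/D_{k^*+3},\ D_{k^*+5}/D_{k^*+3}\big)=\Phi(x,\ga_0)+O(j\Delta).
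$$
Lemma~\ref{lem:shape} now yields \eqref{eq:block}.
\end{proof}

We turn to Proposition~\ref{prop:alpha}. As in \cite{AH15,AH17}, each variation is split into a recent part and a remainder. Here the term due to the roughness of $H(\cdot)$ is too large to be discarded, so we keep it and let the polynomial $P_a$ cancel its effect.

\begin{proof}[Proof of Proposition~\ref{prop:alpha}]
Put $\delta=w^{-\al(p-1)/(2p)}$ and $z=wn^{-\ka}$. Since $|\wh\al_{T,p}-\al|\le1$, we may assume that $w\ge j^{C_1}$ and $z\le j^{-C_1}$, where $C_1$ is a large constant. This leaves $O(j)$ values of $T$. For all of them $T\ge n^{-\ga_*-\ka}\ge1/n$.

Let $L=\lceil w^{\al/(2p)}\rceil\le n$, and write $d_k^{(p)}=S_k+e_k+R_k$, where
$$
S_k=\int_{t_{k-L}}^{t_{k+p}}\sum_{l}a_l(t_{k+l}-s)_+^{\ga(t_k)}Z(ds),\qquad
e_k=\sum_la_lX\big(t_{k-L},H(t_{k+l})\big).
$$
Since $\sum_la_l=0$, the remainder is
\begin{align*}
R_k={}&\int_{-\infty}^{t_{k-L}}\sum_la_l(t_{k+l}-s)^{\ga(t_k)}Z(ds)\\
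&+\sum_la_l\int_{H(t_k)}^{H(t_{k+l})}\big(\partial_vX(t_{k+l},v)-\partial_vX(t_{k-L},v)\big)\,dv.
\end{align*}
The $p$-th difference of $x^g$ is $O(x^{g-p})$ at infinity. By scaling and Lemma~\ref{lem:field}(ii), we get $\|S_k\|_\al\asymp n^{-H(t_k)}$ and
\begin{equation}\label{eq:R}
\|R_k\|_\al\le C\big(L^{1-p}+jLn^{-\rho}\big)n^{-H(t_k)}\le Cj\delta\|S_k\|_\al,
\end{equation}
where we used $n^{-\rho}\le n^{-\ka}\le w^{-\al/2}$. Put $u_k=(\|S_k\|_\al/T)^\al$ and $U=\sum_ku_k$. Then $u_k\asymp w^\al n^{-1-\al(H(t_k)-H_*)}$, and so
\begin{equation}\label{eq:U}
u_k\le Cz,\qquad U\ge c\,j^{-1/\rho}w^\al\ge1.
\end{equation}
For the second bound, keep only the $t_k$ within distance $j^{-1/\rho}$ of a minimizer of $H(\cdot)$. By \eqref{eq:lip}, on the event $\{\Lambda\le j\}$,
\begin{equation}\label{eq:e}
|e_k|/T\le Cjwn^{\ga_*-\rho}\le Cjz\le1/4.
\end{equation}
Below, $T'=2^qT$ with $0\le q\le p^2$.

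\smallskip\noindent\emph{Step 1: removal of $R_k$.} When \eqref{eq:e} holds, $|\chi(d_k^{(p)}/T')-\chi((S_k+e_k)/T')|$ is at most
$$
\mathbf 1_{\{|R_k|>T/4\}}+C\min\{1,|R_k|/T\}\,\mathbf 1_{\{|S_k|>T/4\}}.
$$
By \eqref{eq:R}, and because $\al>1$, the expectation of this bound is at most
$$
Cu_k(j\delta)^\al+Cu_k\int_0^1\min\{1,(j\delta/x)^\al\}\,dx\le Cj\delta u_k.
$$
By Markov's inequality, the sum of these bounds over $k$ exceeds $j^4\delta U$ with probability $O(j^{-3})$. Thus, eventually, for all $T$ and $q$,
\begin{equation}\label{eq:step1}
N_p(T')=\sum_k\chi\big((S_k+e_k)/T'\big)+O(j^4\delta U).
\end{equation}

\smallskip\noindent\emph{Step 2: concentration.} Let $G(u,y)=\ESP\chi(Z(u)+y)$ for $u\ge0$. We claim that, eventually, for all $T$ and $q$,
\begin{equation}\label{eq:step2}
\sum_k\Big\{\chi\big((S_k+e_k)/T'\big)-G\big(2^{-q\al}u_k,e_k/T'\big)\Big\}=O(j^C\delta U).
\end{equation}
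Put $t_-=\min I-1$ and $y_k^*=\sum_la_lX(t_-,H(t_{k+l}))$. Then $e_k-y_k^*$ depends only on the increments of $Z$ before time $t_{k-L}$. We handle $(y_k^*)$ by discretization. On $\{\Lambda\le j\}$, the function $X(t_-,\cdot)$ is holomorphic and bounded by $Cj$ on a fixed neighborhood of $\mathcal H$. Truncate its Taylor expansions at finitely many points after $O(j)$ terms, and round the coefficients. This shows that $(y_k^*)$ is within $n^{-2}$, in the maximum norm, of a deterministic set $\mathcal Y$ of at most $\exp(Cj^2)$ vectors.

Fix $y\in\mathcal Y$, and let $\bar e_k$ be the point of $[-T/2,T/2]$ nearest to $e_k-y_k^*+y_k$. Replace $e_k$ by $\bar e_k$ in \eqref{eq:step2}. Along each residue class of $k$ modulo $L+p$, the summands become martingale differences bounded by $1$, with conditional variances at most $\PR(|S_k|>T/2)\le Cu_k$. Freedman's inequality \cite{Fre} states that a sum of martingale differences bounded by $1$, whose conditional variances add up to at most $V$, exceeds $x$ in modulus with probability at most $2\exp(-x^2/(2V+2x))$. So the sum over one class exceeds $j^3\sqrt U$ in modulus with probability at most $2\exp(-cj^3)$. This allows a union bound over $y$, $T$, $q$ and the classes. For the $y$ nearest to $(y_k^*)$, \eqref{eq:e} gives $|\bar e_k-e_k|\le n^{-2}$, so the replacement changes the whole sum by $O(1)$. Finally, $L\sqrt U\le j^C\delta U$ by \eqref{eq:U}. This proves \eqref{eq:step2}.

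\smallskip\noindent\emph{Step 3: cancellation of the bias.} The function $1-\chi$ is smooth and compactly supported, and
$$
G(u,y)=1-\frac1{2\pi}\int_\R\wh{(1-\chi)}(\xi)\,e^{i\xi y-u|\xi|^\al}d\xi.
$$
Hence $G$ is $C^\infty$ on $[0,\infty)\times\R$. Moreover, $G(0,y)=0$ for $|y|\le1$, and $\partial_uG(0,0)=c_\al\int\chi(y)|y|^{-1-\al}dy>0$. Taylor's formula for $G(u,y)/u$ gives, on $[0,1]\times[-1,1]$,
$$
G(u,y)=\sum_{i=1}^p\sum_{l=0}^{p-1}c_{i,l}u^iy^l+O\big(u(u+|y|)^p\big),\qquad c_{1,0}>0.
$$
Combining this with \eqref{eq:U}--\eqref{eq:step2}, we obtain
$$
\frac{N_p(2^qT)}U=\sum_{i,l}B_{i,l}\,2^{-q(i\al+l)}+O\big(j^C(\delta+z^p)\big),\qquad
B_{i,l}=\frac{c_{i,l}}U\sum_ku_k^i(e_k/T)^l.
$$
The $B_{i,l}$ do not depend on $q$. One has $B_{1,0}=c_{1,0}$, and all the others are $O(jz)$. It follows that, uniformly in $a\in[1,2]$,
$$
\frac1U\sum_q\pi_q(a)N_p(2^qT)=F(a)+O\big(j^C(\delta+z^p)\big),\qquad F(a)=\sum_{i,l}B_{i,l}P_a(2^{-i\al-l}).
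$$
Each $P_a(2^{-i\al-l})$ vanishes at $a=\al$, and so is $O(|a-\al|)$. Also $|P_a(2^{-\al})|\ge c|a-\al|$, because $ia+l\ge2>\al$ whenever $(i,l)\ne(1,0)$. Thus $F(\al)=0$ and, for large $j$, $|F(a)|\ge c|a-\al|$. The proposition follows from the definition of $\wh\al_{T,p}$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:upper}]
All the statements below hold eventually. Since $\ka>0$, Proposition~\ref{prop:gamma} shows that $\wt\ga_*$ and $\wt\ga^*$ are within $j^{-2}$ of $\ga_*$ and $\ga^*$. Proposition~\ref{prop:alpha}, with $w\asymp2^{\sqrt j}$, then gives $|\wt\al-\al|\le j^{-2}$. In particular, $6\le(\al-1)p\le9$. So $p$ lies in a fixed finite set, and Proposition~\ref{prop:alpha} applies to it.

We claim that
\begin{equation}\label{eq:each}
\|\vartheta_i-(H,\al)\|\le j^Cn^{-r_i}\qquad\text{whenever }\rho_i\le\rho.
\end{equation}
Replacing $\wt\al,\wt\ga_*,\wt\ga^*$ by their true values changes the powers of $n$ involved only by bounded factors. We may therefore check \eqref{eq:each} with $\ka_i$ and $r_i$ computed from the true values, and we may assume $\ka_i>0$. Then $\ka_i\le\ka$, and $b_i=\ell_i/n\asymp n^{-\ka_i/(\rho_i+1/\al)}$. Hence
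$$
b_i^\rho\le Cn^{-r_i},\qquad b_i^{-1/\al}n^{-\ka_i}\asymp n^{-r_i}.
$$
Put $\mu=\rho_i+1/\al-\ka_i=\max\{\rho_i,H^*\}$, so that $\ell_i\asymp n^{\mu/(\rho_i+1/\al)}$. We have
$$
(2-\ga^*)\mu\ge\mu+\mu/\al\ge1/\al^2+\rho_i/\al\ge\ka_i(\rho_i+1/\al).
$$
Thus $\ell_i^{\ga^*-2}\le Cn^{-\ka_i}$, and $\Delta_{\ell_i}\le Cjn^{-r_i}$. For $T=T_i$ one has $w\asymp n^{(1-1/p)\ka_i}$. So $(wn^{-\ka})^p\le Cn^{-\ka_i}\le Cn^{-r_i}$. Also $w^{-\al(p-1)/(2p)}\le Cn^{-r_i}$, because $p\ge6/(\al-1)$ implies
$$
\frac\al2\Big(1-\frac1p\Big)^2\ka_i\ge\frac{\al\ka_i}{1+\al}\ge r_i.
$$
The two propositions now give \eqref{eq:each}.

Let $i_0=\lfloor\rho j\rfloor$. Since $r_i$ is nondecreasing in $i$, \eqref{eq:each} shows that $i_0$ satisfies \eqref{eq:lepski}. The selected index is therefore at least $i_0$, and
$$
\|(\wh H_j,\wh\al_j)-(H,\al)\|\le\big(2^{\sqrt j}+j^C\big)n^{-r_{i_0}}.
$$
As $r_{i_0}=r+O(1/j)$, this proves \eqref{eq:main}.
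\end{proof}

\section{Proof of Theorem~\ref{th:lower}}\label{sec:lower}

We first describe the idea. Changing the Hurst function from $h$ to $h+W(t)$ near $t^\circ$ adds roughly $W(t)\,\partial_vX(t^\circ,h)$ to the path, and this term may well be visible. However, the factor $\partial_vX(t^\circ,h)$ depends on the remote past of $Z$, about which the data say little. So the amplitude of $W$ remains uncertain unless a large enough jump falls in its support. When $\rho\ge h$, two deterministic functions $W$ suffice. When $\rho<h$, we use a random $W$, whose roughness hides the shape of the singularities.

In this section $\ga=h-1/\al$, and $\bar t$ is a grid point nearest to $t^\circ$. Since $|H(\bar t)-H(t^\circ)|\le c_Hn^{-\rho}$ and $r_+<\rho$, it suffices to prove that, for each small $\eta>0$,
\begin{equation}\label{eq:goal}
\liminf_{j\to\infty}\ \inf_{\wh h}\ \sup_{H\in\mathcal F}\ \PR\big(|\wh h-H(\bar t)|\ge n^{-r_+-3\eta}\big)\ge1/2.
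\end{equation}
Constants may now depend on $\eta$ and $t^\circ$. For nonnegative random variables depending on $j$, we write $U\preceq U'$, or $U'\succeq U$, when $\PR(U\le n^{\eta'}U')\to1$ for every $\eta'>0$.

We use the classical representation of $Z$ as a subordinated Brownian motion. Let $\nu$ be an independently scattered positive $(\al/2)$-stable random measure on $\R$, normalized by $\ESP\exp(-\frac12\int f^2d\nu)=\exp(-\|f\|_{L^\al}^\al)$. The theorem concerns only laws, so we may assume that, given $\nu$, the variables $Z(f)$ are centered Gaussian with covariance $\langle f,f'\rangle_\nu=\int ff'd\nu$. The law of $\|f\|_\nu/\|f\|_{L^\al}$ does not depend on $f\neq0$, and it has finite moments of all orders in $(-\infty,\al)$. Put
$$
g_k=f_{t_{k+1},h}-f_{t_k,h}\quad(0\le k<n),\qquad \dot f=\partial_vf_{\bar t,v}\big|_{v=h},\qquad \xi=Z(\dot f)=\partial_vX(\bar t,h).
$$
We need the following two lemmas.

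\begin{Lem}\label{lem:squares}
For any deterministic family of $O(n)$ functions $f_i\in L^\al(\R)$, both $(\sum_i\|f_i\|_\nu^2)^{1/2}$ and $(\sum_iZ(f_i)^2)^{1/2}$ are $\preceq(\sum_i\|f_i\|_{L^\al}^\al)^{1/\al}$.
\end{Lem}

\begin{Lem}\label{lem:gram}
(i) The least eigenvalue of the matrix $\Sigma=(\langle g_k,g_{k'}\rangle_\nu)_{k,k'}$ is $\succeq n^{-2h}$.

(ii) The distance $D$ in $L^2(\nu)$ from $\dot f$ to the span of the $g_k$ satisfies $D\succeq1$.
\end{Lem}

We postpone their proofs and derive \eqref{eq:goal}. On the event $\{D>0\}$, whose probability tends to $1$, let $De$ be the component of $\dot f$ orthogonal to the $g_k$, and put $\zeta=Z(e)$; off this event take $e=0$. Given $\nu$ with $D>0$, the variable $\zeta$ is standard normal and independent of $(X(t_k,h))_k$, while $\xi-D\zeta$ is a linear function of $(X(t_k,h))_k$.

\begin{proof}[Proof of \eqref{eq:goal} when $\rho\ge h$]
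Let $b=n^{-1/(1+\al\rho)-\eta}$, with $\eta$ so small that $nb\to\infty$. Put $\eps=b^\rho/j$ and
$$
\phi(t)=(1-|t-\bar t|/b)_+,\qquad H_\la=h-\la\eps\phi,\qquad\la\in\{1,\,1+n^{-\eta}\}.
$$
For large $j$, both functions belong to $\mathcal F$, and their values at $\bar t$ differ by more than $2n^{-r-3\eta}$. It is thus enough to show that the total variation distance between the two laws of the data tends to $0$.

Write $X(t,H_\la(t))=Y_\la(t)+R(t)$, where
$$
Y_\la(t)=X(t,h)-\la\eps\phi(t)\xi,\qquad R(t)=-\int_{H_\la(t)}^h\big(\partial_vX(t,v)-\xi\big)\,dv.
$$
Only $O(nb)$ of the increments $R(t_{k+1})-R(t_k)$ are nonzero. By Lemma~\ref{lem:field}(ii) and the inequality $\eps\le b^h$, their scale parameters are at most
$$
C\eps jn^{-h}+C\eps(nb)^{-1}(jb^h+\eps)\le C\eps jn^{-h}.
$$
Denote the vector of these increments by $\nabla R$. Lemmas~\ref{lem:squares} and~\ref{lem:gram}(i) give
$$
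\delta:=\ESP\big(|\Sigma^{-1/2}\nabla R|^2\,\big|\,\nu\big)^{1/2}\preceq\eps(nb)^{1/\al}\le n^{-\eta/\al}.
$$

Given $\nu$, let $\Sigma_\la$ be the covariance matrix of the increments of $Y_\la$. To compare it with $\Sigma$, note that a linear combination of these increments has the form $Z(u+x\dot f)$, where $x\in\R$ and $u$ is the same combination of the $g_k$. Since $\|u+x\dot f\|_\nu\ge|x|D$, we get
$$
\|u\|_\nu\le\big(1+\|\dot f\|_\nu/D\big)\,\|u+x\dot f\|_\nu.
$$
Hence $\Sigma\le(1+\|\dot f\|_\nu/D)^2\,\Sigma_\la$ as quadratic forms. By Lemma~\ref{lem:gram}(ii),
$$
\delta_\la:=\ESP\big(|\Sigma_\la^{-1/2}\nabla R|^2\,\big|\,\nu\big)^{1/2}\preceq\delta\preceq n^{-\eta/\al}.
$$
Multiply the increments of the data by $\Sigma_\la^{-1/2}$. By Bessel's inequality, the conditional covariance matrix of the resulting Gaussian vector is within $2\delta_\la+\delta_\la^2$ of the identity in the Hilbert--Schmidt norm. For small $\delta_\la$, the conditional Kullback divergence between the data and $(Y_\la(t_k))_k$ is therefore $O(\delta_\la^2)$. By Pinsker's inequality, their total variation distance tends to $0$.

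It remains to compare the two vectors $(Y_\la(t_k))_k$. Given $\nu$ and $(X(t_k,h))_k$, both are the same function of $\la\xi$, which is normal with mean $\la(\xi-D\zeta)$ and variance $\la^2D^2$. The total variation distance between these two normal laws is at most
$$
Cn^{-\eta}\big(1+|\xi-D\zeta|/D\big)\preceq n^{-\eta}.
$$
This completes the proof when $\rho\ge h$.
\end{proof}

When $\rho<h$, we need a random Hurst function whose law barely changes under nonlinear, time-dependent transformations of its values. We build it by carrying out L\'evy's midpoint construction in a group of truncated power series. The construction is inspired by the quasi-invariance of Brownian motion on a Lie group under left multiplication by a path \cite{AHK}, but that result is not used.

\begin{proof}[Proof of \eqref{eq:goal} when $\rho<h$]
Here $\ka=\rho-\ga$ and $\rho<1$. Let $N=2^J$ be the largest power of $2$ such that
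$$
b:=N/n\le n^{-\ka_+/(\rho+1/\al)-\eta}.
$$
For small $\eta$, $N\to\infty$. Put $\eps=b^\rho/j$, and fix an integer $M\ge2/(\eta\rho)$, so that $\eps^M\le n^{-2}$. Consider the grid points $s_k=\bar t+(k-N/2)/n$, $0\le k\le N$. The indices $0$ and $N$ have level $l(k)=0$. An odd multiple $k$ of $N2^{-l}$, with $1\le l\le J$, has level $l(k)=l$ and parents $k^\pm=k\pm N2^{-l}$.

\smallskip\noindent\emph{Step 1: the random Hurst function.} Let $\mathbb G$ be the group of real polynomials $x_1u+\dots+x_Mu^M$ with $x_1>0$, the product being composition modulo $u^{M+1}$. We regard it as a convex open subset of $\R^M$ and denote its unit by $\id$. The smooth map
$$
\mu(\Theta,\Theta')=\Theta\cdot\frac{\id+\Theta^{-1}\Theta'}2
$$
satisfies $\mu(Q\Theta,Q\Theta')=Q\mu(\Theta,\Theta')$ for all $Q\in\mathbb G$.

In each of the dimensions $M$ and $1$, fix a probability density $q^2$, with $q\ge0$ smooth and supported in the ball of radius $1/2$. Let $V_k\in\R^M$ ($0\le k\le N$) and $\bar V_k\in\R$ ($0<k<N$) have these densities, and be independent of each other and of $(\nu,Z)$. For a small constant $\sigma>0$, put $E_k=\id+\sigma2^{-l(k)\rho}V_k$, and define, level by level,
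$$
\Theta_0=E_0,\qquad\Theta_N=E_N,\qquad\Theta_k=\mu(\Theta_{k^-},\Theta_{k^+})E_k.
$$
Let $m_l$ be the maximum of $|\Theta_k^{-1}\Theta_{k'}-\id|$ over consecutive multiples $k<k'$ of $N2^{-l}$. Near the unit, $(\id+x)(\id+x')=\id+x+x'+O(|x||x'|)$. Hence $m_0\le C\sigma$ and, as long as $m_{l-1}$ is small,
$$
m_l\le\tfrac12m_{l-1}+Cm_{l-1}^2+C\sigma2^{-l\rho}.
$$
Since $2^{-\rho}>1/2$, induction gives $m_l\le C'\sigma2^{-l\rho}$ when $\sigma$ is small. By dyadic chaining, all the $\Theta_k$ are within $C\sigma$ of $\id$, and $|\Theta_k-\Theta_{k'}|\le C(|k-k'|/N)^\rho$.

Put $U_0=U_N=0$ and, for $0<k<N$,
$$
U_k=-\eps\big(\min\{k,N-k\}/N+\bar V_k/n\big)\in[-\eps,0].
$$
Let $W_k=\Theta_k(U_k)$ be the value of the polynomial $\Theta_k$ at $U_k$. Define $H(s_k)=h+W_k$, put $H=h$ at the other grid points, and interpolate linearly. For large $j$ we have $W_k\le0$ and $|W_k-W_{k'}|\le Cj^{-1}|s_k-s_{k'}|^\rho$. So $H\in\mathcal F$. Note also that $|W_{N/2}|\asymp\eps$.

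\smallskip\noindent\emph{Step 2: a perturbation of the field.} At the grid points, set
$$
F(t,v)=\langle e,f_{t,v}\rangle_\nu,\qquad X'(t,v)=X(t,v)+n^{-\eta}F(t,v).
$$
Given $\nu$, passing from $X$ to $X'$ amounts to shifting the independent Gaussian coordinate $\zeta$ by $n^{-\eta}$. So the total variation distance between the laws of $X$ and $X'$ tends to $0$. By the definition of $e$,
\begin{equation}\label{eq:F}
F(t_k,h)=0\quad(0\le k\le n),\qquad\partial_vF(\bar t,h)=D.
\end{equation}
Fix a compact interval $\mathcal H\subset(1/\al,1)$ with $h$ in its interior. For each $m$, the function $\sup_{v\in\mathcal H}|\partial_v^mf_{t,v}|$ is bounded in $L^\al(\R)$, uniformly in $t\in[0,1]$. Hence $F$ is smooth in $v$, and
\begin{equation}\label{eq:Fbound}
\sup_{v\in\mathcal H}|\partial_v^mF(\bar t,v)|\preceq1.
\end{equation}

Let $\Omega_j$ be the event that $D>0$, that $|\partial_v^mF(\bar t,h)|\le n^{\eta/2}$ for $m\le M$, and that both $X$ and $X'$ have the following properties:
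\begin{gather}
\sum_{m=1}^M\ \sum_{0<k<N}\ \sum_\pm2^{2l(k)\rho}\big|\partial_v^mX(s_k,h)-\partial_v^mX(s_{k^\pm},h)\big|^2\le n^{-\eta},\label{eq:O1}\\
|\partial_vX(s_k,h)|\ge1/j,\qquad|\partial_v^mX(s_k,v)|\le j\qquad(0\le k\le N,\ m\le M+1,\ v\in\mathcal H).\label{eq:O2}
\end{gather}
We claim that $\PR(\Omega_j)\to1$; it suffices to check \eqref{eq:O1} and \eqref{eq:O2} for $X$. By Lemmas~\ref{lem:field}(ii) and~\ref{lem:squares}, the square root of the sum in \eqref{eq:O1} is
$$
\preceq\Big(\sum_{l=1}^J2^l\big(2^{l\rho}(b2^{-l})^h\big)^\al\Big)^{1/\al}\preceq b^hN^{\ka_+}\le n^{-\eta/\al}.
$$
The last inequality uses $h+\ka=\rho+1/\al$ when $\ka\ge0$, and $h>1/\al$ otherwise. As $\al<2$, \eqref{eq:O1} holds with probability tending to $1$. By chaining, it implies $|\partial_vX(s_k,h)-\xi|\le Cjn^{-\eta/2}$ for all $k$. Since $\PR(|\xi|\ge2/j)\to1$, the first part of \eqref{eq:O2} follows. The second part comes from Lemma~\ref{lem:field}(i).

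\smallskip\noindent\emph{Step 3: a Hurst function that compensates for the perturbation.} On $\Omega_j$, by \eqref{eq:F} and \eqref{eq:O2}, the relations
\begin{equation}\label{eq:Psi}
X'\big(s_k,h+\Psi_k(u)\big)=X(s_k,h+u),\qquad\Psi_k(0)=0,
\end{equation}
define smooth functions $\Psi_k$ for $|u|\le cj^{-4}$. Their derivatives up to order $M+1$ are bounded by $j^C$. Let $Q_k$ be the Taylor polynomial of degree $M$ of $\Psi_k$ at $0$. Its coefficients are fixed polynomials in $1/\partial_vX'(s_k,h)$ and in the first $M$ derivatives of $X(s_k,\cdot)$ and $X'(s_k,\cdot)$ at $h$, and $Q_k=\id$ when these two lists of derivatives agree. Consequently,
\begin{equation}\label{eq:Q}
\max_k|Q_k-\id|^2+\sum_{0<k<N}\sum_\pm2^{2l(k)\rho}|Q_k-Q_{k^\pm}|^2\le j^Cn^{-\eta}.
\end{equation}
Here the sum is bounded by \eqref{eq:O1}, and the maximum by chaining from $k=N/2$. In particular, $Q_k\in\mathbb G$. Set
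$$
\Theta_k'=Q_k\Theta_k\in\mathbb G,\qquad U_k'=\Xi_k(U_k),\qquad\Xi_k=(\Theta_k')^{-1}\circ\Psi_k\circ\Theta_k.
$$
In the last formula, the inverse and the compositions are those of functions near $0$, without truncation. The Taylor polynomial of degree $M$ of $\Xi_k$ is $\id$. Therefore
\begin{equation}\label{eq:Xi}
|\Xi_k(u)-u|\le j^C\eps^{M+1},\qquad\Big|\frac{d\Xi_k}{du}(u)-1\Big|\le j^C\eps^M\qquad(|u|\le\eps).
\end{equation}
Define $W_k'$ and $H'$ from $(\Theta',U')$ as in Step~1, and put $H'=H$ outside $\Omega_j$. On $\Omega_j$ we have $W_k'=\Psi_k(W_k)$. Thus, by \eqref{eq:Psi} and \eqref{eq:F},
\begin{equation}\label{eq:same}
X'(t_k,H'(t_k))=X(t_k,H(t_k))\qquad\text{on }\Omega_j,\text{ for }0\le k\le n.
\end{equation}

\smallskip\noindent\emph{Step 4: the laws of $H$ and $H'$ are close.} We use an elementary estimate. Let $V$ have density $q^2$, and let $\mathcal T$ be a map within a small distance $\delta$ of the identity in the $C^1$ norm on the unit ball. On that ball, $\wt q=(q\circ\mathcal T)\,|\det\nabla\mathcal T|^{1/2}$ has $L^2$ norm $1$. So the Hellinger affinity between the laws of $V$ and $\mathcal T(V)$ is
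\begin{equation}\label{eq:aff}
\int q\,\wt q=1-\tfrac12\|q-\wt q\|_{L^2}^2\ge1-C\delta^2.
\end{equation}

Condition on $(\nu,Z)$, on the event $\Omega_j$. The $\Theta'_k$ obey the recursion of Step~1 with $E_k$ replaced by $A_kE_k$, where $A_k=Q_k$ at level $0$ and otherwise
$$
A_k=\mu(Q_{k^-}\Theta_{k^-},Q_{k^+}\Theta_{k^+})^{-1}\,\mu(Q_k\Theta_{k^-},Q_k\Theta_{k^+}).
$$
For $0<k<N$, the element $A_k$ is determined by the variables of lower levels, and $|A_k-\id|\le C\sum_\pm|Q_k-Q_{k^\pm}|$. List the $V_k$ by increasing level, followed by the $\bar V_k$. Then $H'$ is obtained from $H$ by transforming each variable in this list by an injective map that depends only on the preceding variables. For $V_k$, this map is within $C2^{l(k)\rho}|A_k-\id|$ of the identity in the $C^1$ norm. For $\bar V_k$, it is within $j^Cn\eps^M\le j^C/n$, by \eqref{eq:Xi}. Apply \eqref{eq:aff} to the conditional laws and integrate out the variables, starting from the last. By \eqref{eq:Q}, the affinity between the two joint laws is at least $1-j^C(n^{-\eta}+Nn^{-2})$, which tends to $1$.

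It follows that the total variation distance between $(X',H')$ and $(X',H)$ tends to $0$. Since $H$ is independent of $(\nu,Z)$, Step~2 shows the same for $(X',H)$ and $(X,H)$.

\smallskip\noindent\emph{Step 5: conclusion.} Write $W=W_{N/2}$ and $W'=W'_{N/2}$. By \eqref{eq:Psi},
$$
X'(\bar t,h+W)-X'(\bar t,h+W')=n^{-\eta}F(\bar t,h+W)\quad\text{on }\Omega_j.
$$
By \eqref{eq:F} and \eqref{eq:Fbound}, $|F(\bar t,h+W)-DW|\preceq\eps^2$. Since $D\succeq1$ and $|W|\asymp\eps\le n^{-\eta\rho}$, the bound \eqref{eq:O2} gives
$$
|H'(\bar t)-H(\bar t)|\succeq n^{-\eta}\eps\succeq n^{-r_+-2\eta}.
$$
By \eqref{eq:same}, any estimator takes the same value on $\Omega_j$ for $(X,H)$ and for $(X',H')$. With probability tending to $1$, at least one of its two errors thus exceeds $n^{-r_+-3\eta}$. By Step~4, the probabilities of these two events differ by $o(1)$, uniformly over estimators, so each is at least $1/2-o(1)$. As $H$ is independent of $X$ and takes its values in $\mathcal F$, this proves \eqref{eq:goal}.
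\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma~\ref{lem:squares}]
Let $1<\beta<\al$. Both quantities are bounded by the corresponding $\ell^\beta$ norms. The $\beta$-th powers of these norms have expectation
$$
C\sum_i\|f_i\|_{L^\al}^\beta\le Cn^{1-\beta/\al}\Big(\sum_i\|f_i\|_{L^\al}^\al\Big)^{\beta/\al}.
$$
Apply Markov's inequality with $\beta$ close to $\al$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gram}]
(i) Put $a(x)=(x+1)_+^\ga-x_+^\ga$. Then $g_k((i+\theta)/n)=n^{-\ga}a(k-i-\theta)$, which vanishes for $k<i$ and $\theta\in[0,1]$. The sequence $(a(m))_{m\ge0}$ is convex and decreases from $1$ to $0$. By P\'olya's criterion, the matrix $(a(|k-i|))_{i,k}$ is positive semidefinite. The triangular matrix $A=(a(k-i))_{0\le i,k<n}$ therefore satisfies $A+A^{\mathsf T}\ge\mathrm{Id}$, whence $|Aw|\ge|w|/2$ for all $w\in\R^n$.

Since $|a'(x)|\le C(1+x)^{\ga-2}$ for $x\in(-1/2,0)\cup(1/2,\infty)$, there is a constant $\theta_0\in(0,1/2)$ such that
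$$
\sum_{m\ge0}\ \sup_{0\le\theta\le\theta_0}|a(m-\theta)-a(m)|\le1/4.
$$
By Schur's test, for any $\theta_i\in[0,\theta_0]$, the matrix $(a(k-i-\theta_i))_{i,k}$ is within $1/4$ of $A$ in operator norm. Given $w$, choose $\theta_i$ to minimize $|\sum_kw_ka(k-i-\theta_i)|$. We obtain
$$
\Big\|\sum_kw_kg_k\Big\|_\nu^2\ge\frac{n^{-2\ga}|w|^2}{16}\ \min_{0\le i<n}\nu\big([t_i,t_i+\theta_0/n]\big).
$$
The minimum is $\succeq n^{-2/\al}$, by scaling and the finiteness of all negative moments. This proves (i).

(ii) Fix $\eta'\in(0,1)$ and an integer $M'\ge3/\eta'$, and put $T=n^{\eta'}$. Let $|f|_*$ be the distance, in $L^2([-2T,-T],\nu)$, from $f$ to the span of the functions $|s|^{\ga-m}$, $1\le m\le M'$. This is a seminorm, and $|f|_*\le\|f\|_\nu$. Expanding $(t+|s|)^\ga$ in powers of $t\in[0,1]$, we get
$$
\max_k|g_k|_*\le CT^{\ga-M'-1}\nu([-2T,-T])^{1/2}\preceq T^{h-M'-1}\le n^{-3}.
$$
On $[-2T,-T]$ one also has
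$$
\dot f(s)=\bar t\,|s|^{\ga-1}(1+\ga\log|s|)+O(T^{\ga-2}\log T).
$$
Put $x=-s/T$. Modulo a multiple of $|s|^{\ga-1}$, the main term is $\ga\bar t\,T^{\ga-1}x^{\ga-1}\log x$. In the variable $x$, the measure $T^{-2/\al}\nu$ has the law of $\nu$ on $[1,2]$, which almost surely has full support. The function $x^{\ga-1}\log x$ is not in the span of the $x^{\ga-m}$, so its distance to that span is a positive random variable whose law does not depend on $T$. As $\bar t\to t^\circ>0$, it follows that $|\dot f|_*\succeq T^{h-1}$.

Let $\sum_kw_kg_k$ be the orthogonal projection of $\dot f$ on the span of the $g_k$. Its norm is at most $\|\dot f\|_\nu\preceq1$, so (i) gives $\sum_k|w_k|\preceq n^{1/2+h}\le n^{3/2}$. Therefore
$$
D\ge|\dot f|_*-\sum_k|w_k|\,|g_k|_*\succeq T^{h-1}\ge n^{-\eta'}.
$$
Since $\eta'$ is arbitrary, $D\succeq1$.
\end{proof}

\end{document}
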